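\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand\aaa{\alpha}
\newcommand\bbb{\beta}
\newcommand\ccc{\gamma}
\newcommand\ddd{\delta}
\newcommand\eps{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\title{Non-edge-to-edge tilings of the sphere by congruent quadrilaterals: edge combination $a^3b$ with general angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove the edge-to-edge hypothesis from the classification of spherical tilings by congruent $a^3b$-quadrilaterals with some irrational angle. The tile may be convex or concave. The additional tilings are recuttings of rhombus tilings, by five sporadic convex quadrilaterals and one infinite sequence; rotation modifications for one of these; and a single tiling by $8$ concave quadrilaterals.

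{\it Keywords}: spherical tiling, quadrilateral, classification, non-edge-to-edge tiling, irrational angle.

{\it 2020 MR Subject Classification} 52C20, 05B45
\end{abstract}

\section{Introduction}

Edge-to-edge tilings of the sphere by congruent quadrilaterals were classified by Liao, Qian, Wang and Xu \cite{lqwx1,lw,lqwx}, and by Cheung, Luk and Yan \cite{cly}. The main theorem of \cite{lqwx} treats type $a^3b$ with some irrational angle: there are five sporadic tilings, and the $2$-layer earth map tilings with their flip modifications. The non-edge-to-edge problem is left open there. Chen, Liang and Wang \cite{clw} have since solved it for triangles with an irrational angle. For quadrilaterals, Liao, Shu and Wang \cite{lsw} obtained examples from pentagonal tilings with a straight angle, but we know of no classification. This paper gives one for type $a^3b$ with some irrational angle.

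Angles and lengths are in units of $\pi$, also inside trigonometric functions. An \emph{$a^3b$-quadrilateral} is a simple spherical quadrilateral $ABCD$ with $AB=BC=CD=a$ and $DA=b\ne a$, whose angles $\aaa,\bbb,\ccc,\ddd$ at $A,B,C,D$ are different from $1$. (With a straight angle the tile is a triangle, covered by \cite{clw}.) An \emph{$a^3b$-tiling} is a tiling of the sphere by $f$ congruent copies, \emph{not necessarily edge-to-edge}. We keep the convention of \cite{lqwx} that at least three tiles meet at every vertex, which is automatic for convex tiles. Everything is stated up to the symmetry $\aaa\leftrightarrow\ddd$, $\bbb\leftrightarrow\ccc$.

Most of the tilings come from one construction. Take an edge-to-edge tiling by congruent convex rhombi with angles $\bbb\ne\ddd$, where $\bbb>\frac\ddd2$. Cut each rhombus along the diagonal joining its $\ddd$-corners into two isosceles triangles $\Delta$. Crossing legs arranges these triangles into cycles, and we choose a direction on each cycle. In each triangle, draw the arc from the apex to the base that makes the angle $\frac\ddd2$ with the leg through which the cycle leaves. Then erase all legs. The two pieces along each leg merge into an $a^3b$-quadrilateral with $\aaa+\ccc=1$, as in Fig.\,\ref{fig}. We call the result a \emph{recutting} of the rhombus tiling.

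\begin{figure}[htp]
\centering
\begin{tikzpicture}
\draw (-2,0)--(0,1.2)--(2,0)--(0.64,0)--(0,1.2);
\draw[line width=1.5] (-2,0)--(0.64,0);
\node at (-0.6,-0.25) {\small $b$};
\node at (1.3,-0.25) {\small $a$};
\node at (0.12,0.5) {\small $a$};
\begin{scope}[xshift=6cm]
\draw (0.64,0)--(0,1.2)--(-1.36,1.2)--(-2,0);
\draw[line width=1.5] (-2,0)--(0.64,0);
\draw[dashed] (-2,0)--(0,1.2);
\node at (0.9,0) {\small $A$};
\node at (0.25,1.3) {\small $B$};
\node at (-1.6,1.3) {\small $C$};
\node at (-2.25,0) {\small $D$};
\end{scope}
\end{tikzpicture}
\caption{The triangle $\Delta$ and the tile consist of the same two pieces.}\label{fig}
\end{figure}

\begin{theorem*}
The non-edge-to-edge $a^3b$-tilings with some irrational angle are exactly the following.
\begin{enumerate}
\item The recuttings of the rhombus tilings in Table \ref{tab} that are not edge-to-edge.
\item The non-edge-to-edge tilings obtained from a recutting in the first row of Table \ref{tab} by rotating a hemisphere bounded by four edges of the underlying octahedron.
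\item One tiling by $8$ concave quadrilaterals, with $8$ vertices $\aaa\bbb\ddd$ and $4$ half vertices $\ccc^2$. Its tile has $\bbb>1$ and
\begin{equation}\label{spor}
\ccc=\tfrac12,\quad b=2a,\quad \cos a=\tfrac{2\sqrt7-1}{9},\quad \cos\bbb=-\tfrac{1+\sqrt7}{4},
\end{equation}
so that $(\aaa,\bbb,\ddd)\approx(0.270,1.135,0.595)$ and $a\approx0.342$.
\end{enumerate}
Together with the theorem of \cite{lqwx}, this gives all $a^3b$-tilings with some irrational angle.
\end{theorem*}

\begin{table}[htp]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c}
$f$ & $(\bbb,\ddd)$ & $\aaa,\ a,\ b$ & rhombus tiling\\ \hline
$24$ & $(\frac23,\frac12)$ & $0.432,\ 0.201,\ 0.299$ & rhombic dodecahedron\\
$24$ & $(\frac12,\frac23)$ & $0.559,\ 0.256,\ 0.136$ & rhombic dodecahedron\\
$60$ & $(\frac23,\frac25)$ & $0.376,\ 0.126,\ 0.226$ & rhombic triacontahedron\\
$60$ & $(\frac25,\frac23)$ & $0.612,\ 0.189,\ 0.043$ & rhombic triacontahedron\\
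$16$ & $(\frac12,\frac34)$ & $0.566,\ 0.329,\ 0.116$ & earth map, $8$ rhombi\\ \hline
$4k$ & $(1-\frac1k,\frac2k)$ & $k\ge4$, $k\ne5$ & earth map, $2k$ rhombi,\\
 & & & and its flip for odd $k$
\end{tabular}
\caption{The convex tiles, all with $\ccc=1-\aaa$. Decimals are rounded; exact values follow from \eqref{data}.}\label{tab}
\end{table}

In the first four rows, a recutting divides each face of the octahedron, cube, icosahedron or dodecahedron into a pinwheel, and each face may turn either way. Several convex examples are degenerate cases of the pentagonal subdivisions and earth map tilings in \cite{wy,lsw}. Our contribution is the completeness of the list, and the concave tiling, which we have not found in the literature.

\subsubsection*{Outline of the paper}
Section \ref{basic} collects the counting and geometric tools. Section \ref{types} finds all possible vertices. Section \ref{secE} treats the case where three angles sum to $2$, and produces the concave tiling. Section \ref{secR} treats two supplementary irrational angles, and produces the convex tilings. Section \ref{secN} excludes the remaining cases.

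\section{Basic Facts}\label{basic}

A \emph{vertex} is a point that is a corner of some tile. As in \cite{clw}, it is a \emph{half vertex} if it lies inside an edge of a tile, and a \emph{full vertex} otherwise. The corners sum to $1$ or $2$ respectively. We write a vertex as the product of its corners, and its \emph{degree} is their number. A ``degree $3$ vertex'' always means a full one.

Each tile has area $\eps=\frac4f=\aaa+\bbb+\ccc+\ddd-2$, so no vertex contains all four angles. Let $v$ and $h$ be the numbers of full and half vertices. Summing all angles, and counting all $4f$ corners, gives
\[
2v+h=2f+4,\qquad \sum_{\rm full}(4-\deg)+\sum_{\rm half}(2-\deg)=8 .
\]
From now on, \emph{the tiling is not edge-to-edge and some angle is irrational}. Then $h\ge2$ is even, there are at least $8$ degree $3$ vertices, $f\ge7$ and $\eps<1$.

A reflex angle occupies $f$ different full vertices, so there is at most one reflex angle. Whenever $f$ full vertices are singled out, we call them \emph{ordinary} and all other vertices \emph{polar}. The polar vertices have total angle $4$. So either $h=4$ and none of them is full, or $h=2$ and exactly one is full. In particular some ordinary vertex has degree $3$.

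Two edges are \emph{next to} each other at a vertex if both start there along the same ray. They are \emph{matched} if they coincide. At a half vertex, two edges lie \emph{on its line}, and the other edges are \emph{inner}. An angle is \emph{pinned} if it appears at no half vertex. We constantly use the following observation.

\begin{quote}
Two edges next to each other either are matched, and then their far corners meet, or have different lengths, and then the far corner of the shorter one is at a half vertex.
\end{quote}

Group the edges into the classes generated by overlapping. A class that is not a matched pair is a \emph{block} (an extended edge in \cite{clw}). A block lies on a great circle, and its two sides are words in $a,b$ of the same total length; we write for example $ab/ba$. The \emph{joints} between consecutive letters are half vertices, and each half vertex is a joint of exactly one block. Either a block is \emph{closed}, or it has two \emph{ends}, possibly at the same point. The ends are exactly the places where an $a$-edge is next to a $b$-edge. A block cannot pass through a pinned corner of one of its edges. The only blocks with one joint are $b/aa$ and $a/bb$.

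A full vertex is \emph{odd} or \emph{even} according to its total number of $\aaa$ and $\ddd$. The next lemma replaces the Parity Lemma of \cite{lqwx}. A similar count for planar triangles appears in \cite{yw}.

\begin{lemma}\label{parity}
The number of ends of blocks at a full vertex has the same parity as the vertex. Hence if there are $n$ blocks, then there are at most $2n\le2h$ odd vertices.
\end{lemma}
\begin{proof}
Each $\aaa$ and each $\ddd$ brings one $b$-edge to the vertex. Each of these is either matched with another one or gives an end.
\end{proof}

\begin{lemma}\label{pure}
Suppose every vertex containing $\bbb$ is the full vertex $\bbb^3$. Then the edges $AB$ and $CB$ are matched among themselves, every vertex has an even total number of $\aaa$ and $\ccc$, and some vertex contains both $\aaa$ and $\ccc$.
\end{lemma}
\begin{proof}
Only $a$-edges start at $\bbb^3$, which gives the first two claims. Three of them are $BA$ and three are $BC$, so some $BA$ is matched with some $BC$.
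\end{proof}

We have $a<1$ since the tile is simple, and $b<1$ if it is convex.

\begin{lemma}\label{diag}
Suppose $b<1$. If $\aaa,\ccc<1$, then $BD$ cuts the tile into two triangles, and $b-a$ has the sign of $\bbb-\ddd$. If $\bbb,\ddd<1$, the same holds with $AC$ and $\ccc-\aaa$.
\end{lemma}
\begin{proof}
If $\aaa,\ccc<1$, the convex triangles $DAB$ and $BCD$ have the same orientation. So they lie on opposite sides of $BD$, and their union is the tile. Let $\psi$ be the base angle of the isosceles triangle $BCD$. In $DAB$, the sides $b,a$ are opposite to the angles $\bbb-\psi,\ddd-\psi$. The second claim is symmetric.
\end{proof}

The following facts about a single tile are collected in \cite[Lemmas 2, 3, 9, 10]{lqwx}. The inequalities are from \cite{ua}, and \eqref{cool} is due to Coolsaet \cite{co}.

\begin{lemma}\label{known}
An $a^3b$-quadrilateral has $\aaa\ne\ccc$ and $\bbb\ne\ddd$, and $\aaa=\ddd$ if and only if $\bbb=\ccc$. It satisfies
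\begin{gather}
\begin{split}
\cos b={}&\cos^3a\,(1-\cos\bbb)(1-\cos\ccc)-\cos^2a\sin\bbb\sin\ccc\\
&+\cos a\,(\cos\bbb+\cos\ccc-\cos\bbb\cos\ccc)+\sin\bbb\sin\ccc,
\end{split}\label{cosb}\\
\sin\aaa+\cos\ddd\sin\ccc=\cos a\sin\ddd\,(1-\cos\ccc),\label{cosa}
\end{gather}
and the symmetric form of \eqref{cosa}. If it is convex, then $\aaa+\ddd<1+\min\{\bbb,\ccc\}$, $\aaa+\bbb<1+\ddd$, and
\begin{equation}\label{cool}
\sin(\aaa-\tfrac\ccc2)\sin\tfrac\bbb2=\sin\tfrac\ccc2\sin(\ddd-\tfrac\bbb2).
\end{equation}
\end{lemma}

When $\aaa+\ddd=1$, equation \eqref{cool} becomes
\begin{equation}\label{cot}
2\cot\aaa=\cot\tfrac\ccc2-\cot\tfrac\bbb2 .
\end{equation}

\section{All possible vertices}\label{types}

The starting point is that of the Irrational Angle Lemma in \cite{lqwx,clw}, which follows Rao \cite{rao}: the irrational parts of the angles must cancel at every vertex.

\begin{proposition}\label{avc}
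The angles can be named $p,q,r,s$, in some order, so that one of the following holds.
\begin{itemize}
\item[\rm(E)] $p+q+r=2$, $s=\eps$, and $4\mid f$. There are three possibilities, with $m$ an integer.
\begin{itemize}
\item[\rm(E0)] The ordinary vertices are $pqr$, and possibly $p^2r,q^2r$ if $p=q$ and $p,q,r$ are irrational. The polar vertices are powers of $s$.
\item[\rm(E1)] $q,r$ are irrational and $p=ms<1$. The ordinary vertices are $pqr$ and $z\ge1$ vertices $qrs^m$. The polar vertices are $p^is^j$, with $z$ copies of $p$ in total.
\item[\rm(E2)] $q,r$ are irrational and $q+r=ms<1$. The ordinary vertices are $pqr$ and $z\ge1$ vertices $ps^m$. The polar vertices are $(qr)^is^j$, with $z$ copies of $qr$ in total.
\end{itemize}
\item[\rm(R)] The tile is convex, $r,s$ are irrational, $r+s=1$, and $(p,q)$ is $(\frac23,\frac12)$, $(\frac23,\frac49)$, $(\frac23,\frac25)$ or $(1-\frac1k,\frac2k)$ with $k\ge3$. The possible vertices are half $rs$, full $r^2s^2$ and full $p^iq^l$, and, if $q=\frac1j$, also half $q^j$ and full $rsq^j$.
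\item[\rm(N1)] $f=8j$ and $s=\frac1j$ with $j\ge2$. There are $4j$ vertices $p^2r$ and $4j$ vertices $q^2rs$. The others are powers of $s$, and $h\le4$.
\item[\rm(N2)] The tile is convex. The vertices are full $p^2r$, full $s^3$, half $q^2r$, and possibly full $q^4r^2$.
\item[\rm(N3)] The tile is convex, all angles are irrational, $f=8j$ and $q+r=\frac1j$ with $j\ge1$. There are $4j$ vertices $p^2q$ and $4j$ vertices $rs^2$. The others are powers of $qr$, and $h\le4$.
\end{itemize}
\end{proposition}

\begin{proof}
At least two angles are irrational, since the sum of all four is rational. Choose a $\mathbb Q$-linear map $x$ from the span of $1,\aaa,\bbb,\ccc,\ddd$ to $\mathbb Q$ that vanishes at $1$ and at no irrational angle. We call its values \emph{weights}. Every vertex has total weight $0$. In (E), the condition $4\mid f$ will be automatic, because the angle sum of a half vertex is a multiple of $s$.

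\subsubsection*{Case: two irrational angles}
The two irrational angles appear equally often at each vertex. Let $w$ be their sum, and let $u,t$ be the rational angles. Then each vertex is a product of the letters $u,t,w$, and $u+t+w=2+\eps$.

Suppose $w>1$, and call the vertices containing $w$ ordinary. One of them has degree $3$, say $wu$. So $t=\eps$, and any other one is $wt^m$ with $u=mt$. This is (E0) or (E1).

Suppose $u>1$, and call the vertices containing $u$ ordinary. If $u+w=2$, we get (E0) or (E2) in the same way. Otherwise $ut^2$ is a vertex, so $w>t$ and $w\ne2t$. Then every ordinary vertex is $ut^2$, and $t$ appears too often.

Now let $u,t<1$ and $w\le1$. We may assume that $u^3$ or $u^2t$ is a vertex. Suppose $w<1$. Any two different letters sum to more than $1$, so a half vertex is a power of one letter.
\begin{itemize}
\item If $u=\frac23$, then $t+w>\frac43$. So one of $t,w$ is $\frac12$ and the other lies in $(\frac56,1)$. The latter is in no vertex, because no sum of letters lies in $(1,\frac76)$.
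\item If $u^2t$ is a vertex, then $w>u>\frac12$, so $t=\frac1i$ and $1-\frac t2<w<1$. Then $w$ is not a multiple of $t$, while $w+u$ and $2w$ leave a positive remainder smaller than $t$. So $w$ is in no vertex.
\end{itemize}
Hence $w=1$. Put $(p,q)=(u,t)$. Since $p+q>1$ and $p>\frac12$, the vertices are as in (R). If $p=\frac23$, then $q>\frac13$, and a vertex containing $q$ forces $q\in\{\frac23,\frac12,\frac49,\frac25\}$. If $p^2q$ is a vertex, some vertex has more $q$ than $p$. So $lq\in\{1,2,1+\frac q2\}$ for some integer $l$, and $q=\frac2k$.

\subsubsection*{Case: three irrational angles}
Let $s$ be the rational angle. If $s>1$, some degree $3$ vertex contains $s$ and two irrational angles with rational sum, which is impossible. So $s<1$.

We may assume $x(p),x(q)>0>x(r)$. Write $-x(p)/x(r)=k/N$ in lowest terms, so $0<k<N$. Every vertex is a product of copies of $s$ and
\[
Z=pqr,\qquad P=p^Nr^k,\qquad Q=q^Nr^{N-k}.
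\]
We use the same letters for the angle sums. Then $P+Q=NZ$ and $Z=2+\eps-s>1$. Since $p,q$ appear equally often, $P$ appears if and only if $Q$ does. If neither appears, then $Z=2$, and we have (E0).

Suppose both appear. Then $NZ\le4$. A degree $3$ vertex is $Z$, $s^3$, or $P$ or $Q$ with $N=2$. In the first two cases $Z>\frac43$. So always $N=2$, $P=p^2r$ and $Q=q^2r$. If $Z=2$, then $P=Q=2$, which is (E0). So assume $Z<2$.

Suppose $P,Q<2$. Then $s=\frac23$ and $P+Q>\frac83$. A half vertex contains $P$ or $Q$, say $Q\le1$. Then $\frac53<P<2$, while $s,Q,Z\ge\frac23$. So $P$ is in no vertex, a contradiction.

Thus we may assume $P=2$, and $Q=2+2\eps-2s<2$. As $Q+s>1$, a half vertex is $s^j$ or $Q^i$.
\begin{itemize}
\item If $s=\frac1j$, then $Q>1$, and $Z$ does not appear. A vertex containing $Q$ is $Qs^l$ with $0<ls=2s-2\eps$. So $l=1$ and $s=2\eps$. This is (N1).
\item If $Q=\frac1i$, then $1-\frac1{2i}<s<1$ and $2s+Q>2$. So $s$ appears only in $s^3$, which forces $i=1$ and $Z=\frac32$. This is (N2).
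\end{itemize}

\subsubsection*{Case: four irrational angles}
Every degree 3 vertex has the form $p^2q$. Fix one. Then $r+s=p+\eps$.

If the tile is concave, we may choose $q$ to be the reflex angle. Normalize $x(p)=1$, so that $x(r)+x(s)=1$. A half vertex has weight $0$ and contains no $q$. So we may assume $x(r)=-y<0$ and $x(s)=1+y$. The other corners at a vertex containing $q$ have weight $2$ and angle sum $2p$. They are not $pr^j$ or $ps^k$, by the weight. If they are $r^js^k$, then $k+(k-j)y=2$. For $k\le1$ this allows only a vertex with two tiles. For $k\ge2$ it gives $j\ge k$, and the angle sum exceeds $2p$. So $q$ appears only in $p^2q$, which is impossible.

Hence the tile is convex, and $r+s>p>\frac12$. Up to $r\leftrightarrow s$, a half vertex is $pr^j$, or $r^js$ with $j\ge2$, or $q^ir^j$. In each case we express all angles through one irrational angle. For a vertex with multiplicities $n_p,n_q,n_r,n_s$ and angle sum $c\in\{1,2\}$, we then compare rational and irrational parts.

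For $pr^j$, we have $(p,q,s)=(1-jr,\ 2jr,\ 1+\eps-(j+1)r)$. So $n_p+n_s(1+\eps)=c$, and $s$ is in no vertex.

In the other two cases the half vertex has more $r$ than $s$. So there is a vertex with $d=n_s-n_r\ge1$, which we now examine.

For $r^js$, we have $(p,q,s)=(1-\eps-(j-1)r,\ 2\eps+2(j-1)r,\ 1-jr)$. Therefore
\[
d=(j-1)(2n_q-n_p-n_s),\qquad n_p+n_s+\eps(2n_q-n_p)=c.
\]
These force $n_s=1$, $n_p=n_r=0$, $n_q=1$ and $c=2$. This is a vertex with two tiles, a contradiction.

For $q^ir^j$, expressing the angles through $q$ gives
\[
n_p+n_s+n_s\eps-\tfrac dj=c,\qquad n_p+n_s=2n_q+\tfrac{2di}{j}.
\]
If $j=1$, these read $n_p+n_r+n_s\eps=c$ and $n_p+2in_r=2n_q+(2i-1)n_s$. As $\eps<1$, the only solution is the vertex $rs^2$, with $i=1$ and $\eps=\frac12$. If $j\ge2$, then $n_p+\frac12n_s<2$. For $n_p=1$ we get the vertex $ps$, already excluded. For $n_p=0$ and $n_s=3$ we get $d=3$, $j=2$, and the vertex $s^3$, which is impossible. For $n_p=0$ and $n_s\le2$ we get $n_q=0$, so the vertex is $rs^2$, with $i=j$ and $\eps=\frac1{2j}$.

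So $p^2q$ and $rs^2$ are full vertices, $q+r=\frac1j$ and $f=8j$. The irrational parts now give $n_p+2n_r=2n_q+n_s$. No vertex contains both $p$ and $s$, because the remainder $\frac12(q+r)$ would have to contain $p$, $s$ or $qr$. Hence $p$ appears only in $p^2q$, and $s$ only in $rs^2$. This is (N3).
\end{proof}

\begin{remark}
The proof never uses edge lengths. So Proposition \ref{avc} holds for non-edge-to-edge tilings by any quadrilateral with an irrational angle and no straight angle, with at least three tiles at each vertex.
\end{remark}

\section{Tilings with three angles summing to $2$}\label{secE}

We treat type (E). By symmetry, $s=\ccc$ or $s=\ddd$.

\begin{lemma}\label{family}
Suppose $\aaa+\bbb+\ddd=2$ and $4\mid f$. Then $\frac13\le a<\frac12$, $b<1$, $\aaa<1$ and $\frac12<\bbb,\ddd<\frac32$. If $f\ge12$, then $b<2a$, and $\aaa$ is not an integer multiple of $\ccc$. If $f=8$, then $b=2a$ holds exactly for the tile \eqref{spor}.
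\end{lemma}
\begin{proof}
Copies of the tile glue to a $2$-layer earth map tiling, so the tile belongs to the family of \cite[Section 3 and Table 2]{lqwx}. For $f\ge8$, that family is parametrized by $\bbb\in(\frac12,\frac32)$, and it has the stated bounds on $a,b,\aaa$. Moreover, the midpoints $M,N$ of $AB,AD$ satisfy $CM=CN=\frac12$ and $MN=\frac\ccc2$. By the cosine law,
\[
\cos\bbb=-\cot a\cot\tfrac a2=\tfrac{-\cos a}{1-\cos a},\qquad \cos\ddd=-\cot a\cot\tfrac b2<0 .
\]

Let $f\ge12$, so $\ccc\le\frac13$. Then $\sin\frac{BD}2=\sin a\sin\frac\ccc2<\sin\frac a2$, and $b\le a+BD<2a$. In the triangle $AMN$ we have $MN\le\frac16\le AM$. So the cosine law gives $\aaa<\frac12$, and the sine law gives $\sin\aaa\le2\sin\frac\ccc2$. If $\aaa\ge2\ccc$, then $\ccc<\frac14$ and $\sin\aaa\ge\sin2\ccc>2\sin\frac\ccc2$, a contradiction. Also $\aaa\ne\ccc$ by Lemma \ref{known}.

Let $f=8$, and put $c=\cos a\le\frac12$. Then \eqref{cosb} reads $\cos b=-c^2+(1-c^2)\sin\bbb$. So $b=2a$ means $(1-c^2)\sin\bbb=3c^2-1$. Since $\sin^2\bbb=(1-2c)/(1-c)^2$, this is equivalent to $\bbb>1$ and $9c^2+2c-3=0$, that is, to \eqref{spor}.
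\end{proof}

\begin{proposition}\label{Egamma}
There is exactly one tiling of type {\rm(E)} with $s=\ccc$. It has $8$ tiles, given by \eqref{spor}.
\end{proposition}

\begin{proof}
Since $a,b<1$, a closed block would have at least six joints. So every block has ends.

\subsubsection*{Case (E0)}
Only $\ccc$ is not pinned, so every block is $b/aa$. By Lemma \ref{family}, $f=8$ and the tile is \eqref{spor}. Its angles are distinct, so all ordinary vertices are $\aaa\bbb\ddd$.

Call a tile \emph{long} if its $b$-edge lies in a block. At either end of that edge, both $b$-edges of the vertex $\aaa\bbb\ddd$ are next to $a$-edges, whose far corners must be $\ccc$. So the $b$-edge of $\aaa$ is next to $DC$, the $b$-edge of $\ddd$ is next to $BC$, and $AB$ is matched with $BA$.

Hence the long tiles form cycles $T_i=A_iB_iC_iD_i$, in which $D_{i+1}=A_i$ and $C_{i+1}$ is the midpoint of $D_iA_i$. Consecutive tiles have opposite orientations, and $h\le4$. A cycle of length $2$ would give two different arcs of length $b<1$ with the same endpoints. So there is one cycle, of length $4$.

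Let $T_i'=A_i'B_i'C_i'D_i'$ be the second tile with a corner at $C_i$. We now have all $8$ tiles, and their gluing is forced. With indices modulo $4$, the vertices are
\begin{equation}\label{glue}
A_i=D_{i+1}=B'_{i+2},\qquad B_i=D'_i=A'_{i+2},\qquad C_i=C_i'=\text{midpoint of }D_{i-1}A_{i-1}.
\end{equation}

Conversely, glue $8$ copies of the tile \eqref{spor} according to \eqref{glue}. Edge lengths agree, and the total angle at every point is $2$. We get a closed connected surface of constant curvature $1$ with the area of the unit sphere, which is therefore the sphere. The angle $\bbb$ is irrational, because $2\cos\bbb$ is not an algebraic integer.

\medskip
In (E1) and (E2), $p$ is a multiple of $\ccc$. If $f=8$, then $p\in\{\frac12,\frac32\}$, contradicting Lemma \ref{family} and $\aaa\ne\ccc$. So $f\ge12$, $b<2a$, and $p\ne\aaa$.

\subsubsection*{Case $p=\bbb$}
In (E1), both $\aaa$ and $\ddd$ are pinned. So a $b$-edge in a block is a whole side of it, and $b\ge2a$, a contradiction.

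In (E2), $\bbb>1>\ddd$, so $a<b<2a$ by Lemma \ref{diag}. Thus every block has at least two joints. If $h=4$, every full vertex contains $\bbb$, so no straight line of edges passes through it. In particular the two ends of a block are different points, since otherwise it has length $2$ and four joints.

All full vertices are even. By Lemma \ref{parity}, each end of a block lies on another block, as a joint or as an end. So there are exactly two blocks, both $ab/ba$, and $h=4$. They are not on the same great circle, since they would continue each other through a full vertex. Hence they join the same two antipodal vertices $\aaa\bbb\ddd$, and bound two lunes.

Each lune is a union of tiles, so its angle is rational. Thus one lune has the single corner $\bbb$ at both tips. Along either block, the word on the side of this lune begins and ends with $a$. This contradicts $ab/ba$.

\subsubsection*{Case $p=\ddd$}
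In (E1), $\aaa$ is pinned and $\ddd>\frac12$. In (E2), $\ddd$ is pinned and $\aaa+\bbb>\frac12$. So each $b$-edge has one end at an ordinary vertex, and a half vertex contains at most one end of a $b$-edge. Thus $b$ occurs only as the first or last letter of a word, and $bb$ is not a word. With $b<2a$, no block has a single joint, so each block has two or four joints. Comparing lengths leaves only $ab/ba$ and $baa/aab$.

Let there be $n$ blocks. Their $b$-edges give $2n$ polar copies of $\ddd$ in (E1), and of $\aaa$ in (E2). So $z\ge2n$. The $z$ vertices $\aaa\bbb\ccc^m$ or $\ddd\ccc^m$ are odd, so $z\le2n$. Hence these vertices are exactly the ends of the blocks, and equality holds in both counts. In both (E1) and (E2), every vertex is therefore $\aaa\bbb\ddd$, a power of $\ccc$, or of one of the forms
\[
X=\ddd\ccc^k,\qquad Y=\aaa\bbb\ccc^l\qquad(k,l\ge1).
\]
Each $b$-edge in a block has $D$ at an $X$ and $A$ at a $Y$, and every $X$ and $Y$ arises once in this way. No vertex contains two $\bbb$'s or two $\ddd$'s.

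Let $U$ be a tile whose $b$-edge is in a block. List the corners at $D(U)$ as $\ddd,\ccc_1,\dots,\ccc_k$, starting from $U$ and crossing $DC$. Then $\ccc_k$ has an $a$-edge in the block. Its far corner is $\bbb$ or $\ddd$, and lies at a $Y$ or at a power of $\ccc$. So this edge is $CB$ and ends at a $Y$. This excludes $baa/aab$, and shows that the $\bbb$ at every $Y$ has its edge $BC$ in the block.

Going back from $\ccc_k$, each $\ccc_i$ has $CD$ on the side of the preceding corner. In particular $C(U)$ meets the corner $D$ of the tile of $\ccc_1$. So $C(U)$ is again an $X$, and $U$ plays the role of $\ccc_1$ there. Thus either $B(U)$ is a $Y$, or the corner adjacent to $B(U)$ across $BC$ is $\ddd$.

At $A(U)$, the edge $AB$ of $U$ is next to an edge of some $\ccc$, which cannot be $CB$. So the corner adjacent to $B(U)$ across $AB$ is $\ddd$. Hence $B(U)$ is not a $Y$, and it has $\ddd$ on both sides. It then has two $\ddd$'s or only two tiles, a contradiction.
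\end{proof}

\begin{proposition}\label{Edelta}
There is no tiling of type {\rm(E)} with $s=\ddd$.
\end{proposition}
\begin{proof}
In (E0), Lemma \ref{known} shows that $\ccc$ equals neither $\aaa$ nor $\bbb$ when $\aaa,\bbb,\ccc$ are irrational. So no vertex has two $\ccc$'s. Since $\aaa,\ccc$ are pinned, no edge $DC$ can be inner at a half vertex. So a half vertex is $\ddd^2$, with both edges $DC$ on its line. Its block is $b/aa$, and $\ddd$ meets $\ccc$ at one end, a contradiction.

In (E1) and (E2), we first show $m\ge2$. Otherwise we are in (E1) with $p=\ddd$. Here $p=\bbb$ contradicts Lemma \ref{known}. If $p=\aaa$, then $\bbb=\ccc$ is rational. If $p=\ccc$, then $\aaa+\bbb+\ddd=2$ and $\ddd\le\frac12$, contradicting Lemma \ref{family}.

So $m\ge2$ and $f\ge12$. Counting $\ddd$ gives $mz\le f$. Hence there are $f-z\ge\frac f2\ge6$ odd vertices $\aaa\bbb\ccc$. By Lemma \ref{parity}, $h=4$ and $f-z\le8$. This leaves two possibilities.
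\begin{itemize}
\item $f=12$. Then $m\ddd=\frac23$, so each half vertex contains at most one copy of $p$ in (E1), or of $qr$ in (E2). Thus $z=4$, and each half vertex has exactly one $\ddd$.
\item $f=16$. Then $z=8$ and $m=2$, so no half vertex has $\ddd$.
\end{itemize}
In both cases there are $8$ vertices $\aaa\bbb\ccc$. So there are four blocks with one joint each, and all their ends are $\aaa\bbb\ccc$. But $b/aa$ has $\ddd$ at an end, and $a/bb$ then has two $\ddd$'s at its joint.
\end{proof}

\section{Tilings with two supplementary irrational angles}\label{secR}

We treat type (R). The angle $p$ is pinned and never meets $r$ or $s$. Degree $3$ vertices contain only $p$ and $q$. If $(p,q)=(1-\frac1{2j},\frac1j)$ with $j\ge2$, then $f=8j$ and $p$ appears only in $p^2q$. So there are $4j$ vertices $p^2q$, and at most four vertices that are half $q^j$ or full $rsq^j$.

\begin{proposition}\label{adjacent}
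There is no tiling of type {\rm(R)} in which $r,s$ are adjacent angles.
\end{proposition}
\begin{proof}
By symmetry, $\{r,s\}$ is $\{\bbb,\ccc\}$, $\{\aaa,\ddd\}$ or $\{\aaa,\bbb\}$. Since $p+q>r+s$, Lemma \ref{diag} gives $b<a$ in the first case and $b>a$ in the second.

Call the edge joining $p$ and $q$ \emph{special}. Three special edges start at a degree $3$ vertex, so one of them is next to a non-special edge. We claim that this special edge ends either
\begin{itemize}
\item[(i)] at a half vertex $q^j$, on its line, or
\item[(ii)] at a vertex $rsq^j$, being matched with the non-special edge.
\end{itemize}
If the special edge is shorter, (i) holds. If the lengths are equal, (ii) holds. It can be longer only when $\{r,s\}=\{\aaa,\bbb\}$ and the other edge is $DA$ with $b<a$. Then $A$ is at a half vertex $\aaa\bbb$, the next edge on the line has length $a$, and (i) holds again.

So $q=\frac1j$. Each vertex in (i) or (ii) serves at most two degree $3$ vertices. For $(p,q)=(1-\frac1{2j},\frac1j)$ this gives $4j\le8$. Therefore $q=\frac12$ and $p\in\{\frac23,\frac34\}$. If $p=\frac34$, there are exactly four vertices as in (i) or (ii).

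\subsubsection*{Case $\bbb+\ccc=1$}
We may assume $(p,q)=(\aaa,\ddd)$. The special edge is $b<a$, so (i) holds. At this half vertex $\ddd^2$, an inner $b$-edge would be next to an $a$-edge and end at the pinned angle $\aaa$. So both $b$-edges are on the line, and the block is $a/bb$, with $\aaa$ at both ends. But every $a$-edge has a corner $\bbb$ or $\ccc$, and these never meet $\aaa$.

\subsubsection*{Case $\aaa+\ddd=1$}
We may assume $(p,q)=(\bbb,\ccc)$. All edges at a degree $3$ vertex are $a$-edges, so (ii) holds, and $\aaa\ccc^2\ddd$ is a vertex. By Lemma \ref{pure}, $\bbb\ne\frac23$. So $\bbb=\frac34$, there are four vertices $\aaa\ccc^2\ddd$, and $\ccc$ is pinned. By \eqref{cot}, \eqref{cosa} and \eqref{cosb}, we have $a=\frac14$ and $\cos b=\frac{2\sqrt2-1}4$. So $\frac13<b<\frac25$.

Suppose an $a$-edge lies in a block. As $b>a$, it is not a whole side. So it has one pinned end and one end at a joint $\aaa\ddd$. There the $b$-edge of its tile is inner. This $b$-edge is not next to an $a$-edge, since $\bbb,\ccc$ are pinned. So the word is $aa$, which forces $b=2a$, a contradiction. Hence every block consists of $b$-edges and is closed. But $2/b$ is not an integer.

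\subsubsection*{Case $\aaa+\bbb=1$}
The symmetric form of \eqref{cosa} and $\cos a<1$ give $\sin\ddd<\sin\bbb$. So $\ddd\ne\frac12$. Thus $\ccc=\frac12$, $\ddd\in\{\frac23,\frac34\}$ and $1-\ddd<\bbb<\ddd$. By Lemma \ref{diag}, $\ccc<\aaa$, so $\frac14\le1-\ddd<\bbb<\frac12$. Then
\[
\sin\bbb+\cos\bbb<\sin\ddd-\cos\ddd<\sin\ddd\cot\tfrac\bbb2-\cos\ddd .
\]
But \eqref{cool} says that the two outer terms are equal.
\end{proof}

So we may assume $\aaa+\ccc=1$ and $\{p,q\}=\{\bbb,\ddd\}$. By the sine law, $\sin\angle ADB=\sin\angle CDB$. As $\ddd\ne1$, the diagonal $BD$ bisects $\ddd$. Hence $\bbb>\frac\ddd2$. The pieces $ABD$ and $BCD$, glued along $a$-edges with $A$ at $C$, form the isosceles triangle $\Delta$. It has apex $\bbb$, base angles $\frac\ddd2$ and base $a+b$. So $\bbb,\ddd$ determine the tile, and the triangle formulas give
\begin{equation}\label{data}
\cos\aaa=\frac{\cos\frac\ddd2\sin\frac{\bbb-\ddd}2}{\sin\frac\bbb2},\qquad
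\cos\frac{a+b}2=\frac{\cos\frac\bbb2}{\sin\frac\ddd2},\qquad
\frac{\sin b}{\sin a}=\frac{\sin(\bbb-\frac\ddd2)}{\sin\frac\ddd2}.
\end{equation}

\begin{proposition}\label{opposite}
A tiling of type {\rm(R)} with $\aaa+\ccc=1$ is a recutting of a rhombus tiling, or, when $(\bbb,\ddd)=(\frac23,\frac12)$, a recutting with one hemisphere rotated.
\end{proposition}
\begin{proof}
Suppose the corners $A$ and $C$ of all tiles can be paired bijectively, so that in each pair $AB$ is matched with an edge of $C$. Cut all tiles along $BD$, and glue the pieces by pairs. This gives a tiling by triangles $\Delta$ whose legs are matched. If the bases are also matched, the triangles form an edge-to-edge rhombus tiling. Each leg separates pieces of different kinds, so our tiling is a recutting of it.

\subsubsection*{Case: $\bbb,\ddd$ are pinned and never meet $\aaa,\ccc$}
At a vertex $\aaa\ccc$ or $\aaa^2\ccc^2$, every far corner is pinned. So no $b$-edge is next to an $a$-edge there, and this gives the pairing. A corner of a triangle $\Delta$ inside a base would be a half vertex containing $\bbb$ or $\ddd$, or a vertex where one of them meets $\aaa$. So the bases are matched.

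This case applies unless $q=\frac1j$. Since $\bbb>\frac\ddd2$, three cases remain.

\subsubsection*{Case $\bbb=\frac12$, $\ddd\in\{\frac23,\frac34\}$}
Here $b<a$ and $\ddd$ is pinned. So a $b$-edge is never next to an $a$-edge at its corner $A$. Thus there is no vertex $\aaa\bbb^2\ccc$, and every half vertex $\aaa\ccc$ has the $b$-edge on its line.

The only other possible joint is $\bbb^2$. Therefore the possible words are $a$, $b$, $aa$, $ab$, $ba$, $baa$, $aab$, $baab$, and no block is closed. The two words of a block have the same length, different first letters and different last letters. So a block with a joint $\bbb^2$ is $baa/aab$. At its ends, $\ddd$ meets $\aaa$ or $\ccc$, which is impossible. Hence $\bbb$ is pinned, and the first case applies.

\subsubsection*{Case $(\bbb,\ddd)=(1-\frac1{2j},\frac1j)$, $j\ge2$}
Here $b>a$. By \eqref{data}, $\frac12<a+b<\frac23$ and $\sin b=2\cos\frac1{2j}\sin a$. If $b=2a$, then $a=\frac1{2j}$, so $\frac92<2j<6$, which is impossible. So $b\ne2a$.

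Call a tile \emph{low} if its corner $D$ is at a vertex $\bbb^2\ddd$. At such a vertex, the $b$-edge of the low tile $T_0$ is next to an $a$-edge of a tile $T_1$. This $a$-edge ends at a half vertex $\aaa\ccc$, whose other corner belongs to a tile $T_2$.

The edge of $T_2$ on the line does not end at $\bbb$, for otherwise $b=2a$. It is not $CD$ either. Indeed, the inner edges would then be $AD$ of $T_1$ and $CB$ of $T_2$, and $\bbb$ is pinned. So it is $AD$. Then the edge of $T_1$ on the line is $BC$, and $CD$ of $T_1$ is matched with $AB$ of $T_2$. Since $D(T_1)=B(T_2)$, the tile $T_1$ is low.

The map $T_0\mapsto T_1$ on low tiles is injective, hence bijective. So a tile is low exactly when its edge $BC$ is next to a $b$-edge at $B$, and then its edge $CD$ is matched with an edge $AB$. Consequently, the three rays at any vertex $\bbb^2\ddd$ carry $DA$ with $BC$, $DC$ with $BA$, and $BA$ with $BC$.

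Thus each $AB$ is matched with $CD$ of a low tile or with $CB$ of a non-low tile. This gives the pairing. The bases all have the same length, so unmatched bases would form a closed block. But $3<2/(a+b)<4$.

\subsubsection*{Case $(\bbb,\ddd)=(\frac23,\frac12)$}
By \eqref{data}, $a+b=\frac12$ and $\cot a=\frac{1+\sqrt3}2$, so $a<b<2a$. Lemma \ref{pure} applies.

Suppose two edges $CB$ are matched. Then at their vertex $\bbb^3$, some tile $T$ has $CB$ matched with $CB$, and $AB$ matched with $AB$. Both $A(T)$ and $C(T)$ are $\aaa^2\ccc^2$. By Lemma \ref{pure}, at each of them the two $b$-edges are next to the two edges $CD$.

From $C(T)$ we see that an edge passes through $D(T)$ in the direction of $CD$. From $A(T)$ we see that the edges along the $b$-edge of $T$ begin with $a$. Since $b-a<a$, the next one passes through $D(T)$ in the direction of $AD$. Two edges cannot cross, a contradiction.

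So every $CB$ is matched with an $AB$, and the three tiles at each $\bbb^3$ form a pinwheel filling an octant. The eight octants have equal edges. So they either form the octahedron or have a closed block. In the latter case, four octants border this great circle on each side, and fill the two hemispheres. The result is an octahedron with one hemisphere rotated.
\end{proof}

\section{The three remaining types}\label{secN}

\begin{proposition}\label{none}
There is no tiling of type {\rm(N1)}, {\rm(N2)} or {\rm(N3)}.
\end{proposition}
\begin{proof}
In (N1) and (N2), we may use the symmetry to place $s$.

\subsubsection*{Case (N1), $s=\ccc$}
Only $\ccc$ is not pinned, so every block is $b/aa$. If $r\in\{\aaa,\ddd\}$, there are $8j\ge16$ odd vertices, contradicting Lemma \ref{parity}. So $r=\bbb$, and the end $A$ of the $b$-edge of a block is $\aaa^2\bbb$ or $\aaa^2\bbb\ccc$. Both $b$-edges there must be next to $a$-edges with far corner $\ccc$. But there is only one such $a$-edge.

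\subsubsection*{Case (N1), $s=\ddd$}
One of $p^2r$ and $q^2r\ddd$ is odd. By Lemma \ref{parity}, $j=2$, there are four blocks $b/aa$ or $a/bb$, and their ends are the $8$ odd vertices. So $\ddd=\frac12$, $\eps=\frac14$ and $q=p-\frac14$.

If $r=\aaa$, the ends are $p^2\aaa$. They contain no $\ddd$, so the blocks are $a/bb$. Then the $a$-edge has $p$ at both ends, which is impossible. So the ends are $q^2r\ddd$ with $r\ne\aaa$. Every block has $\aaa$ at an end, so $q=\aaa$.

For $a/bb$, the inner edges at the joint are both $DC$, so two $\ccc$'s meet. Then $p=\ccc$ and $\aaa<\ccc<1$. Lemma \ref{diag} with $b<a$ gives $\ccc<\aaa$ if $\bbb<1$, and $\bbb<\ddd$ if $\bbb>1$. Both are false.

For $b/aa$, the ends contain $\ccc$, so $r=\ccc$ and $\bbb=p<1$. By \eqref{cosa}, $\cos a>0$, so $b=2a<1$. By Lemma \ref{diag}, the tile contains the right triangle $ACD$. Now $AC<2a=b$ and $\cos AC=\cos a\cos b$ give $b>\frac12$ and $a>\frac14$. The right triangle with legs $\frac12$ and $\frac14$ already has area $\frac14=\eps$, a contradiction.

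\subsubsection*{Case (N2)}
Here $s=\frac23$, $p=1-\frac r2$ and $q=\frac12-\frac r2$, and $p,s$ are pinned. If $s=\bbb$, Lemma \ref{pure} applied to $p^2r$ gives $r=\ddd$. It then says that $p$ meets $q$, which is false.

So let $s=\ddd$. At $\ddd^3$, some $DA$ is next to some $DC$. Hence $\aaa\ne p$ if $b<a$, and $\ccc\ne p$ if $b>a$.
\begin{itemize}
\item If $\bbb=r$, this says that $\aaa<\ccc$ when $b<a$, and $\ccc<\aaa$ when $b>a$. This contradicts Lemma \ref{diag}.
\item If $\bbb=q<\ddd$, then $b<a$, so $\aaa=r$ and $\ccc=p<\aaa$. Thus $\aaa>\frac23$ and $\bbb<\frac16$, contradicting $\aaa+\ddd<1+\bbb$.
\item If $\bbb=p$, consider at $\bbb^2r$ the edge from $r$ to $D$. It is next to an $a$-edge whose far corner cannot meet $\ddd$. So $r=\aaa$ and $b>a$, and this $b$-edge is a whole side of a block. A joint $\aaa\ccc^2$ of this block has two $a$-edges on its line. So its $b$-edge is inner, next to an $a$-edge with a pinned far corner, a contradiction.
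\end{itemize}

\subsubsection*{Case (N3)}
Here $p=1-\frac q2$ and $s=1-\frac r2$ are pinned, and $p+s\ge\frac32$. Up to symmetry there are four choices of $\{p,s\}$.

If $\{p,s\}=\{\aaa,\ddd\}$, then $\bbb+\ccc\le1$, contradicting $\aaa+\ddd<1+\min\{\bbb,\ccc\}$.

If $\{p,s\}=\{\aaa,\bbb\}$, then $\aaa+\bbb<1+\ddd$ gives $\ddd>\frac12$. So $\ccc+\ddd=1$ and $\ccc<\frac12<\bbb$. For $\aaa=1-\frac\ddd2$, equation \eqref{cool} gives $\sin\frac\bbb2\le\sin\frac\ccc2$. For $\aaa=1-\frac\ccc2$, it gives $2\cos\frac\ccc2\sin\frac\bbb2\le1$. Both are false.

Let $\{p,s\}=\{\aaa,\ccc\}$. If $\aaa=1-\frac\ddd2$ and $\ccc=1-\frac\bbb2$, then \eqref{cool} reduces to $\sin\frac\bbb4=\sin(\frac\ddd2-\frac\bbb4)$. So $\bbb=\ddd$, which is impossible. Otherwise $\aaa=1-\frac\bbb2$ and $\ccc=1-\frac\ddd2$. At $\ccc^2\ddd$ the $b$-edge is next to an $a$-edge, and $\aaa$ is pinned. So $b>a$, whence $\ddd<\bbb$ and $\ddd<\frac12$. Now \eqref{cool} reads
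\[
\sin\tfrac\bbb2\left(1+\tan\tfrac\bbb2\tan\tfrac\ddd4\right)+\cos\ddd\tan\tfrac\bbb2=\sin\ddd .
\]
The left side is strictly increasing in $\bbb$, and equality holds at $\bbb=\ddd$. This is a contradiction.

If $\{p,s\}=\{\bbb,\ccc\}$, there are $8j$ odd vertices, so $j=1$ and $\aaa+\ddd=1$. Write $\aaa=\frac12-\eta$ with $\eta\ne0$. Then $|\bbb-\ccc|=|\eta|$ and $\bbb,\ccc>\frac12$. By \eqref{cot},
\[
2|\tan\eta|=\frac{|\sin\frac\eta2|}{\sin\frac\bbb2\sin\frac\ccc2}<2|\sin\tfrac\eta2|,
\]
which is false.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of the Theorem]
By Propositions \ref{avc}, \ref{Egamma}, \ref{Edelta}, \ref{adjacent}, \ref{opposite} and \ref{none}, a non-edge-to-edge tiling is the concave one, a recutting, or a rotated octahedral recutting. All these constructions do give tilings. It remains to list the rhombi, and to decide when $\aaa$ is irrational.

Sakano and Akama \cite{sa} classified the edge-to-edge tilings by congruent rhombi; see also \cite[Section 6]{lqwx}. Those with two different angles are:
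\begin{itemize}
\item the rhombic dodecahedron, with angles $\frac23,\frac12$;
\item the rhombic triacontahedron, with angles $\frac23,\frac25$;
\item for $k\ge4$, the earth map tiling by $2k$ rhombi with angles $1-\frac1k,\frac2k$, and its flip modification for odd $k$.
\end{itemize}
The condition $\bbb>\frac\ddd2$ leaves the rows of Table \ref{tab}, together with $k=5$.

If $\aaa$ is rational, then $2\cos\aaa$ is an algebraic integer with all conjugates in $[-2,2]$. By \eqref{data}, its values in the first five rows are
\[
1-\tfrac1{\sqrt3},\qquad \tfrac{1-\sqrt3}2,\qquad \frac{2\cos\frac15\cdot2\sin\frac2{15}}{\sqrt3},\qquad -\frac{2\sin\frac2{15}}{2\sin\frac15},\qquad 1-\sqrt2 .
\]
The first two are not algebraic integers. Neither are the next two, since each is a unit divided by a non-unit. The last has the conjugate $1+\sqrt2>2$.

In the last row, $\cos\aaa=2y^2-y$ with $y=\cos\frac1k$. The number $y$ has the conjugate $\cos\frac{k-1}k<-\frac12$ for even $k\ge4$, and $\cos\frac{k-2}k<-\frac12$ for odd $k\ge7$. So $\cos\aaa$ has a conjugate larger than $1$, and $\aaa$ is irrational. For $k=5$ we get $\aaa=\frac13$, and all angles are rational.
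\end{proof}

The tiles in the first and fifth rows of Table \ref{tab} are two of the five sporadic tiles of \cite{lqwx}. Their triangles form $8$ and $3$ cycles respectively. Reversing one cycle in an edge-to-edge recutting creates half vertices. In the other rows every recutting has an odd vertex, so none is edge-to-edge. Thus every row contributes to the Theorem.

Comparing with \cite{lqwx}, the $a^3b$-quadrilaterals with an irrational angle that tile the sphere, but never edge-to-edge, are exactly those in the second, third, fourth and last rows. The only concave one that admits a non-edge-to-edge tiling is \eqref{spor}.

We have not treated rational angles, other edge combinations, or vertices where only two concave tiles meet. For the other edge combinations with an irrational angle, Proposition \ref{avc} already supplies all possible vertices.

\begin{thebibliography}{99}

\bibitem{clw}
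W.~Chen, J.~Liang, E.~Wang.
Non-side-to-side tilings of the sphere by congruent triangles with any irrational angle.
arXiv:2505.16629, 2025.

\bibitem{cly}
H.~M.~Cheung, H.~P.~Luk, M.~Yan.
Tilings of the sphere by congruent quadrilaterals or triangles.
arXiv:2204.02736, 2022.

\bibitem{co}
K.~Coolsaet.
Spherical quadrangles with three equal sides and rational angles.
{\em Ars Math. Contemp.}, 12:415--424, 2017.

\bibitem{lqwx1}
Y.~Liao, P.~Qian, E.~Wang, Y.~Xu.
Tilings of the sphere by congruent quadrilaterals I: edge combination $a^2bc$.
arXiv:2110.10087, 2021.

\bibitem{lqwx}
Y.~Liao, P.~Qian, E.~Wang, Y.~Xu.
Tilings of the sphere by congruent quadrilaterals III: edge combination $a^3b$ with general angles.
arXiv:2206.15342, 2022.

\bibitem{lsw}
Y.~Liao, J.~Shu, E.~Wang.
Tilings of the sphere by congruent pentagons IV: edge combination $a^4b$ with general angles.
arXiv:2412.08492, 2024.

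\bibitem{lw}
Y.~Liao, E.~Wang.
Tilings of the sphere by congruent quadrilaterals II: edge combination $a^3b$ with rational angles.
{\em Nagoya Math. J.}, 253, 2024.

\bibitem{rao}
M.~Rao.
Exhaustive search of convex pentagons which tile the plane.
arXiv:1708.00274, 2017.

\bibitem{sa}
Y.~Sakano, Y.~Akama.
Anisohedral spherical triangles and classification of spherical tilings by congruent kites, darts and rhombi.
{\em Hiroshima Math. J.}, 45(3):309--339, 2015.

\bibitem{ua}
Y.~Ueno, Y.~Agaoka.
Examples of spherical tilings by congruent quadrangles.
{\em Mem. Fac. Integrated Arts and Sci., Hiroshima Univ., Ser. IV}, 27:135--144, 2001.

\bibitem{wy}
E.~Wang, M.~Yan.
Tilings of the sphere by congruent pentagons I: edge combinations $a^2b^2c$ and $a^3bc$.
{\em Adv. Math.}, 394:107866, 2022.

\bibitem{yw}
Y.~Yang, E.~Wang.
Convex monohedral tilings: a sharp neighbor bound and rigidity in the equality case.
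arXiv:2611.13664, 2026.

\end{thebibliography}
\end{document}
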